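\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\inlaw}{\xrightarrow[n\to\infty]{\mathcal{L}}}

\begin{document}

\title{A short proof of the rate of convergence and asymptotic normality of Weighted Averaged Stochastic Newton algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyer and Godichon-Baggioni showed that weighted averaged stochastic Newton estimates have squared error $O(\ln n/n)$ almost surely and satisfy a central limit theorem. Their proof rests on a sharp almost sure rate for the iterates before averaging. We show that this rate is not needed. One elementary moment inequality, applied first to the iterates and then to the averaged noise, gives the theorem after a change of variables. Only the Robbins--Siegmund theorem and the martingale central limit theorem are used without proof. The argument covers the same steps and weights, and it lowers the moment required of the gradient to any order larger than two.
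\end{abstract}

\section{Introduction}

When data arrive as a stream, a risk
\[
G(h)=\E[g(X,h)],\qquad h\in\R^d,
\]
is usually minimized by taking one stochastic gradient step per observation. Averaging the iterates makes this procedure asymptotically efficient \cite{PJ}, but a scalar step cannot suit every direction of an ill-conditioned problem. Stochastic Newton algorithms therefore multiply the gradient by a running estimate of the inverse Hessian.

Boyer and Godichon-Baggioni \cite{BGB} combined the two ideas in their weighted averaged stochastic Newton algorithm (WASNA). Their main result, \cite[Theorem 4.3]{BGB} together with its variant \cite[Theorem 4.4]{BGB}, gives the almost sure rate and the limit law of its estimates without global strong convexity. The purpose of this paper is to prove that result more simply.

\subsection{Related works}

The analysis in \cite{BGB} extends earlier ones for logistic \cite{BGP} and nonlinear \cite{CGP} regression. It first shows that, with steps of order $n^{-\gamma}$, the iterates before averaging have squared error $O(n^{-\gamma}\ln n)$ almost surely. This needs a dedicated martingale theorem \cite[Theorem 6.1]{CGP}, a stabilization lemma \cite{Duflo}, and a moment of order larger than $2/\gamma$. The averaged error is then split into five terms. These are treated with an Abel transform, a lemma on regularly varying sequences \cite[Lemma 4]{MP}, and the strong law and central limit theorem for martingales.

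Godichon-Baggioni and Werge \cite{GW} extend these results, for logarithmic weights, to mini-batches and other preconditioners. They require the same order of moments. The recent paper \cite{GPS} quotes its almost sure rates from \cite{BGB,GW}.

Other proofs address the limit law. Leluc and Portier \cite{LP} treat the iterates before averaging, by comparison with an auxiliary linear recursion. Wei, Zhu and Wu \cite{WZW} allow very general weights, for a strongly convex risk and without preconditioning. An and Huo \cite{AH} treat uniform averaging by one summation by parts. Their preconditioners need not converge, a case not covered here. On the other hand, they assume strong convexity and a mean square bound on the iterates, neither of which is available under the hypotheses of \cite{BGB}.

\subsection{Contributions}

Our proof rests on two observations.
\begin{enumerate}
\item[(i)] Averaging only requires the iterates to be of size about $n^{-\gamma/2}$ \emph{on average along the path}, together with a crude pointwise bound. These are exactly the two conclusions of the Robbins--Siegmund theorem, once it is applied to a power $q>2$ of the rescaled error (Lemma~\ref{lem:key}).
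\item[(ii)] The weighted average of the noise obeys a recursion of the same form as the iterates. So the same lemma also gives the rate $\ln n/n$.
\end{enumerate}
The sharp intermediate rate, the martingale theorem behind it, the stabilization lemma, the strong law for martingales and the lemma on regular variation all disappear. We use no stopping time, and only ever compare two consecutive steps. Any moment of order $q>2$ is enough. The algorithm without averaging is handled in a few more lines.

The individual devices are known. Recursions for higher moments go back to Chung \cite{Chung}. Almost sure rates are drawn from the Robbins--Siegmund theorem with weights in \cite{SGD,LY}. Polyak and Juditsky \cite{PJ} already control the Taylor remainder through a convergent series. Our change of variables is a one-step form of summation by parts, akin to the decoupling of two time scales in \cite{KT,GP}; for uniform weights, its coefficient appears in the adaptive averaging of \cite{WZW}. The consistency argument, and the multiplication by $H^{-1}\Sb_n$ in Appendix~\ref{app:variant}, are taken from \cite{BGB}. What we have not found in earlier work is the shortcut (i)--(ii).

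\subsection{Organization of the paper}

Section~\ref{sec:frame} lists the assumptions and states the key lemma. Sections~\ref{sec:sna} and~\ref{sec:wasna} state the results without and with averaging. Appendix~\ref{app:proofs} contains the proofs: that of the main result, Theorem~\ref{th:main}, occupies Appendices~\ref{app:key} to~\ref{app:main}, and the classical tools are stated in Appendix~\ref{app:tools}. Appendix~\ref{app:examples}, which the proofs do not use, justifies our reading of two hypotheses of \cite{BGB}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and for the associated operator norm. A filtration $(\F_n)$ is fixed, and $\E_n=\E[\,\cdot\mid\F_n]$. Only conditional moments are required to be finite. Relations between random variables hold almost surely. The constants $K,K'$, those implied by $O(\cdot)$, and the rank meant by ``for large $n$'' may depend on the outcome. Sequences involving $\ln n$ start at $n=2$.

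\section{Framework}\label{sec:frame}

We work in the setting of \cite{BGB}. The loss $g(x,\cdot)$ is differentiable for almost every $x$, with $\E[\nabla_hg(X,h)]=\nabla G(h)$, and $G$ is convex and twice continuously differentiable. The observations $X_1,X_2,\dots$ are copies of $X$, and $X_{n+1}$ is independent of $\F_n$. The first order assumptions, called (A1) together, are:
\begin{description}
\item[(A1a)] $\nabla G(\theta)=0$ for some $\theta\in\R^d$;
\item[(A1b)] $\E\|\nabla_hg(X,h)\|^2\le C+C'(G(h)-G(\theta))$ for some $C,C'\ge0$ and all $h$;
\item[(A1c)] $\Sigma(h)=\E[\nabla_hg(X,h)\nabla_hg(X,h)^T]$ is continuous at $\theta$.
\end{description}
The second order assumptions, called (A2) together, are:
\begin{description}
\item[(A2a)] $\|\nabla^2G(h)\|\le L$ for some $L$ and all $h$;
\item[(A2b)] $H=\nabla^2G(\theta)$ is positive definite;
\item[(A2c)] $\|\nabla^2G(h)-H\|=O(\|h-\theta\|)$ as $h\to\theta$.
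\end{description}
We put $\Gamma=H^{-1}\Sigma(\theta)H^{-1}$. The moment assumption is:
\begin{description}
\item[(A3)] $\E\|\nabla_hg(X,h)\|^q\le C_q(1+\|h-\theta\|^q)$ for some $q>2$, some $C_q$ and all $h$.
\end{description}
For the WASNA, \cite{BGB} assumes (A3) with $q=2+2\eta$ and $\eta>1/\gamma-1$, that is, with $q>2/\gamma$.

Every rate in this paper comes from the following lemma.

\begin{lem}\label{lem:key}
Let $q\ge2$. Let $(\alpha_n)$ be deterministic and positive, with $\alpha_n\to0$ and $\alpha_{n+1}^{-1}-\alpha_n^{-1}\to\ell<2$. Let $(u_n)$, $(\rho_n)$, $(\varepsilon_n)$ be adapted sequences in $\R^d$ such that
\begin{gather*}
u_{n+1}=(1-\alpha_{n+1})u_n+\alpha_{n+1}(\rho_n+\varepsilon_{n+1}),\\
\|\rho_n\|=o(\|u_n\|),\qquad \E_n\varepsilon_{n+1}=0,\qquad \sup_n\E_n\|\varepsilon_{n+1}\|^q<\infty .
\end{gather*}
Put $v_n=\|u_n\|/\sqrt{\alpha_n}$. If $(s_n)$ is deterministic, positive and nondecreasing, with $\sum\alpha_n/s_n<\infty$, then
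\[
v_n^q=O(s_n)\qquad\text{and}\qquad\sum_n\frac{\alpha_n}{s_n}\,v_n^q<\infty\qquad a.s.
\]
\end{lem}

It follows from one Taylor expansion; see Appendix~\ref{app:key}.

\section{The stochastic Newton algorithm}\label{sec:sna}

\subsection{The algorithm}

Let $(\Hb_n)$ be an adapted sequence of symmetric positive definite matrices, and let $c_\theta\ge0$. From an $\F_0$-measurable starting point, the stochastic Newton algorithm (SNA) iterates
\[
\theta_{n+1}=\theta_n-\frac1{n+1+c_\theta}\,\Hb_n^{-1}\nabla_hg(X_{n+1},\theta_n).
\]

\subsection{Convergence results}

\begin{theo}\label{th:sna}
Assume (A1), (A2) and $\Hb_n\to H$ a.s. Then $\|\theta_n-\theta\|^2=o((\ln n)^{1+\delta}/n)$ a.s.\ for all $\delta>0$. If (A3) also holds, then $\|\theta_n-\theta\|^2=O(\ln n/n)$ a.s. If moreover $\|\Hb_n-H\|=O(n^{-p})$ a.s.\ for some $p>0$, then
\[
\sqrt n\,(\theta_n-\theta)\inlaw\mathcal N(0,\Gamma).
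\]
\end{theo}

This is proved in Appendix~\ref{app:sna}. It gathers Theorems 3.2 and 3.3 of \cite{BGB}; the latter does not list (A3), but its proof invokes it. A different argument \cite{LP} shows that the rate for $\Hb_n$ can be dropped.

\section{The weighted averaged stochastic Newton algorithm}\label{sec:wasna}

\subsection{The algorithm}

Let $(\Sb_n)$ be an adapted sequence of symmetric positive definite matrices. From an $\F_0$-measurable point $\tth_0=\theta_{0,\tau}$, the WASNA iterates
\begin{align*}
\tth_{n+1}&=\tth_n-\gamma_{n+1}\Sb_n^{-1}\nabla_hg(X_{n+1},\tth_n),\\
\theta_{n+1,\tau}&=(1-\tau_{n+1})\theta_{n,\tau}+\tau_{n+1}\tth_{n+1}.
\end{align*}
The steps are $\gamma_n=c_\gamma(n+c_\gamma')^{-\gamma}$, with $c_\gamma>0$, $c_\gamma'\ge0$ and $\gamma\in(1/2,1)$. The weights $\tau_n>0$ are deterministic, with
\[
n\Big(1-\frac{\tau_{n-1}}{\tau_n}\Big)\to-1\qquad\text{and}\qquad n\tau_n\to\tau>\frac12 .
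\]
Both sequences can play the role of $(\alpha_n)$ in Lemma~\ref{lem:key}, because
\begin{equation}\label{eq:gains}
\frac1{\gamma_{n+1}}-\frac1{\gamma_n}=O(n^{\gamma-1})
\qquad\text{and}\qquad
\frac1{\tau_{n+1}}-\frac1{\tau_n}=\frac1{\tau_n}\Big(\frac{\tau_n}{\tau_{n+1}}-1\Big)\to\frac1\tau<2 .
\end{equation}

\subsection{Convergence results}

The first theorem contains all that we need to know about the iterates before averaging.

\begin{theo}\label{th:crude}
Assume (A1), (A2a), (A2b), (A3) and $\Sb_n\to H$ a.s. Then $\tth_n\to\theta$ a.s., and $v_n=\|\tth_n-\theta\|/\sqrt{\gamma_n}$ satisfies
\begin{equation}\label{eq:crude}
v_n^2=o(n^{1-\gamma})\qquad\text{and}\qquad\sum_n\frac{v_n+v_n^2}{n\ln^2n}<\infty\qquad a.s.
\end{equation}
\end{theo}

See Appendix~\ref{app:crude} for the proof. These bounds replace the sharper estimate $v_n^2=O(\ln n)$ of \cite[Theorem 4.2]{BGB}, which we neither use nor reprove. We come to the main result.

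\begin{theo}\label{th:main}
Assume (A1), (A2), (A3) and
\begin{equation}\label{eq:rateS}
\|\Sb_n-H\|=O(n^{-p})\quad a.s.\qquad\text{for some }p>\frac{1-\gamma}2 .
\end{equation}
Then
\begin{equation}\label{eq:conclusion}
\|\theta_{n,\tau}-\theta\|^2=O\Big(\frac{\ln n}n\Big)\quad a.s.
\qquad\text{and}\qquad
\sqrt n\,(\theta_{n,\tau}-\theta)\inlaw\mathcal N\Big(0,\frac{\tau^2}{2\tau-1}\,\Gamma\Big).
\end{equation}
\end{theo}

This is \cite[Theorem 4.3]{BGB}, with $q>2$ in place of $q>2/\gamma$. It is proved in Appendix~\ref{app:main}.

\begin{rmq}[On the hypotheses]\label{rem:hyp}
We state the hypotheses as the proof in \cite{BGB} uses them, which differs from the printed statement in two places. First, (A2c) is a standing assumption of that paper, but is left out of the lists in its Theorems 4.3 and 4.4. Second, its rate assumption is printed for $\|\Sb_n-H\|^2$, whereas the proof applies it to $\|\Sb_n-H\|$, as in \eqref{eq:rateS} and in \cite{GW}. Nothing is lost here: Appendix~\ref{app:examples} shows that either literal reading makes the statement false.
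\end{rmq}

When $\Sb_n$ is an empirical mean, no rate is needed.

\begin{theo}\label{th:variant}
Assume (A1), (A2) and (A3). Suppose that $\Sb_n=\frac1{n+1}(S_0+\sum_{k=1}^nU_k)$ converges a.s.\ to $H$, and that
\begin{equation}\label{eq:U}
\sup_n\E_{n-1}\big[\|U_n\|\mathbf 1_{\Omega_n}\big]<\infty\quad a.s.,
\qquad\text{where }\ \Omega_n=\big\{\|\theta_{n-1,\tau}-\theta\|\le\sqrt{\gamma_n}\,\ln^2n\big\}.
\end{equation}
Then \eqref{eq:conclusion} holds.
\end{theo}

Appendix~\ref{app:variant} gives the proof. In \cite[Theorem 4.4]{BGB}, one has $U_k=\overline u_k\overline\Phi_k\overline\Phi_k^T+c_\beta k^{-\beta}Z_kZ_k^T$, where $\beta>0$ and $Z_k$ is a fresh standard Gaussian vector. The first moment condition of that theorem, taken with $\delta=3/2$, gives \eqref{eq:U}. Its other condition, on the second moments of $\overline u_k\overline\Phi_k\overline\Phi_k^T$, is therefore unnecessary.

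\section{Conclusion}

The asymptotic behavior of the WASNA follows from one moment inequality, used on each of the two time scales of the algorithm. The Newton structure keeps the computation short, since the linearized recursion has scalar coefficients. A natural next step is to carry the argument over to preconditioners whose limit is not $H^{-1}$.

\appendix

\section{Proofs}\label{app:proofs}

We use three standard facts, stated in Appendix~\ref{app:tools}: the Robbins--Siegmund theorem (Lemma~\ref{lem:RS}), a consequence of it for numerical sequences (Lemma~\ref{lem:seq}), and the martingale central limit theorem (Lemma~\ref{lem:clt}).

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

Write
\begin{equation}\label{eq:w}
\frac{u_{n+1}}{\sqrt{\alpha_{n+1}}}=w_n+\sqrt{\alpha_{n+1}}\,\varepsilon_{n+1},
\qquad w_n=\frac{(1-\alpha_{n+1})u_n+\alpha_{n+1}\rho_n}{\sqrt{\alpha_{n+1}}} .
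\end{equation}
Fix $\kappa$ with $0<2\kappa<1-\ell/2$. Since $\alpha_{n+1}/\alpha_n=1-(\ell+o(1))\alpha_{n+1}$ and $\|\rho_n\|=o(\|u_n\|)$, we have $\alpha_{n+1}\sim\alpha_n$, and $\|w_n\|\le(1-2\kappa\alpha_n)v_n$ for large $n$.

The Hessian of $\|\cdot\|^q$ at $a$ has norm at most $q(q-1)\|a\|^{q-2}$. Taylor's formula thus gives, with $K_q$ depending only on $q$,
\[
\|a+b\|^q\le\|a\|^q+q\|a\|^{q-2}a^Tb+K_q\big(\|a\|^{q-2}\|b\|^2+\|b\|^q\big).
\]
Apply this to \eqref{eq:w}. The linear term has conditional mean zero, so for large $n$,
\[
\E_nv_{n+1}^q\le(1-2\kappa\alpha_n)v_n^q+K\alpha_n(v_n^{q-2}+1)\le(1-\kappa\alpha_n)v_n^q+K'\alpha_n ,
\]
because $Kt^{q-2}-\kappa t^q$ is bounded above on $[0,\infty)$. As $s_{n+1}\ge s_n$, the sequence $V_n=v_n^q/s_n$ satisfies
\[
\E_nV_{n+1}\le V_n+K'\alpha_n/s_n-\kappa\alpha_nV_n
\]
for large $n$. By Lemma~\ref{lem:RS}, $(V_n)$ is bounded and $\sum\alpha_nV_n<\infty$. \qed

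\subsection{Proof of Theorem~\ref{th:crude}}\label{app:crude}

Put $x_n=\tth_n-\theta$ and $A_n=\Sb_n^{-1}$, so that $A_n\to H^{-1}$.

\medskip\noindent\textbf{Consistency.} Let $V_n=G(\tth_n)-G(\theta)\ge0$. By (A2a) and (A1b),
\[
\E_nV_{n+1}\le V_n-\gamma_{n+1}\nabla G(\tth_n)^TA_n\nabla G(\tth_n)+\frac L2\gamma_{n+1}^2\|A_n\|^2(C+C'V_n).
\]
As $\sum\gamma_n^2<\infty$, Lemma~\ref{lem:RS} shows that $V_n$ converges and $\sum\gamma_{n+1}\|\nabla G(\tth_n)\|^2<\infty$. As $\sum\gamma_n=\infty$, we get $\nabla G(\tth_n)\to0$ along a subsequence.

By (A2b) and convexity, $\theta$ is the only minimizer of $G$. So the minimum $\mu_r$ of $G-G(\theta)$ on the sphere of radius $r>0$ around $\theta$ is positive. For $\|h-\theta\|\ge r$, convexity gives
\[
\|\nabla G(h)\|\,\|h-\theta\|\ge G(h)-G(\theta)\ge\mu_r\|h-\theta\|/r .
\]
Thus $\|\nabla G\|$ and $G-G(\theta)$ are both bounded away from zero outside each ball around $\theta$. The first fact gives $x_n\to0$ along the subsequence, hence $\lim V_n=0$. The second then gives $x_n\to0$.

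\medskip\noindent\textbf{Linearization.} The algorithm reads
\begin{equation}\label{eq:x}
x_{n+1}=(1-\gamma_{n+1})x_n+\gamma_{n+1}(\rho_n+\varepsilon_{n+1}),
\end{equation}
where $\varepsilon_{n+1}=A_n\big(\nabla G(\tth_n)-\nabla_hg(X_{n+1},\tth_n)\big)$ and
\begin{equation}\label{eq:rho}
\rho_n=x_n-A_n\nabla G(\tth_n)=A_n(\Sb_n-H)x_n+A_n\big(Hx_n-\nabla G(\tth_n)\big)=o(\|x_n\|).
\end{equation}
Since $\tth_n\to\theta$, Assumptions (A3) and (A1c) give
\begin{equation}\label{eq:noise}
\E_n\varepsilon_{n+1}=0,\qquad\sup_n\E_n\|\varepsilon_{n+1}\|^q<\infty,\qquad\E_n[\varepsilon_{n+1}\varepsilon_{n+1}^T]\to\Gamma .
\end{equation}
Apply Lemma~\ref{lem:key} to \eqref{eq:x} with $s_n=n^{1-\gamma}\ln^2n$. It gives $v_n^2=O(s_n^{2/q})$, which is $o(n^{1-\gamma})$ since $q>2$. It also gives $\sum v_n^q/(n\ln^2n)<\infty$. As $v_n+v_n^2\le2(1+v_n^q)$, this proves \eqref{eq:crude}. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

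We compare $y_n=\theta_{n,\tau}-\theta$ with the averaged noise, defined by $m_0=0$ and
\begin{equation}\label{eq:m}
m_{n+1}=(1-\tau_{n+1})m_n+\tau_{n+1}\varepsilon_{n+1}.
\end{equation}
On the scale $\sqrt n$, one averaging step contracts by the factor
\[
\lambda_n=(1-\tau_{n+1})\sqrt{1+1/n}=1-\frac{\tau-1/2+o(1)}n .
\]

\medskip\noindent\textbf{The averaged noise satisfies \eqref{eq:conclusion}.} Lemma~\ref{lem:key}, applied to \eqref{eq:m} with $s_n=(\ln n)^{q/2}$, gives $\|m_n\|^2=O(\tau_n\ln n)=O(\ln n/n)$.

Next, $\sqrt n\,m_n=\sum_{k\le n}\zeta_{n,k}$, where $\zeta_{n,n}=\sqrt n\,\tau_n\varepsilon_n$ and $\zeta_{n+1,k}=\lambda_n\zeta_{n,k}$ for $k\le n$. By \eqref{eq:noise}, the sums $Q_n=\sum_k\E_{k-1}[\zeta_{n,k}\zeta_{n,k}^T]$ and $\Lambda_n=\sum_k\E_{k-1}\|\zeta_{n,k}\|^q$ satisfy
\[
Q_{n+1}=\lambda_n^2Q_n+\frac{\tau^2}n\Gamma+o(1/n),\qquad\Lambda_{n+1}=|\lambda_n|^q\Lambda_n+O(n^{-q/2}).
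\]
With $Q=\frac{\tau^2}{2\tau-1}\Gamma$, the first relation reads $Q_{n+1}-Q=\lambda_n^2(Q_n-Q)+o(1/n)$. Lemma~\ref{lem:seq} gives $\|Q_n-Q\|\to0$ and $\Lambda_n\to0$. By Lemma~\ref{lem:clt}, $\sqrt n\,m_n$ converges in law to $\mathcal N(0,Q)$.

It remains to show that $\sqrt n\,(y_n-m_n)\to0$ almost surely.

\medskip\noindent\textbf{Changing variables.} Let $c_n=\tau_n(\gamma_n^{-1}-1)$. By \eqref{eq:x},
\[
y_{n+1}+c_{n+1}x_{n+1}=(1-\tau_{n+1})y_n+\frac{\tau_{n+1}}{\gamma_{n+1}}x_{n+1}
=(1-\tau_{n+1})y_n+c_{n+1}x_n+\tau_{n+1}(\rho_n+\varepsilon_{n+1}).
\]
Subtracting \eqref{eq:m} removes the noise. Indeed, $z_n=y_n+c_nx_n-m_n$ satisfies
\begin{equation}\label{eq:z}
z_{n+1}=(1-\tau_{n+1})z_n+\tau_{n+1}\rho_n+e_nx_n,\qquad e_n=c_{n+1}-c_n+\tau_{n+1}c_n .
\end{equation}
Here $c_n=O(n^{\gamma-1})$. By \eqref{eq:gains}, the increments of $\tau_n$ and $\gamma_n^{-1}$ are $O(n^{-2})$ and $O(n^{\gamma-1})$, so that $e_n=O(n^{\gamma-2})$.

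\medskip\noindent\textbf{Bounding the difference.} By \eqref{eq:rho}, \eqref{eq:rateS} and (A2c), $\|\rho_n\|=O(n^{-p}\|x_n\|+\|x_n\|^2)$. Since $\|x_n\|=O(n^{-\gamma/2}v_n)$, relation \eqref{eq:z} gives, for large $n$,
\begin{equation}\label{eq:final}
\sqrt{n+1}\,\|z_{n+1}\|\le\lambda_n\sqrt n\,\|z_n\|
+O\Big(\frac{v_n}{n^{p+(1+\gamma)/2}}+\frac{v_n^2}{n^{\gamma+1/2}}+\frac{v_n}{n^{(3-\gamma)/2}}\Big).
\end{equation}
The three exponents exceed $1$, because $p>(1-\gamma)/2$, $\gamma>1/2$ and $\gamma<1$ respectively. The last term is therefore summable by \eqref{eq:crude}, and Lemma~\ref{lem:seq} gives $\sqrt n\,z_n\to0$. Finally, $\sqrt n\,\|c_nx_n\|=O(n^{(\gamma-1)/2}v_n)\to0$, again by \eqref{eq:crude}. Hence $\sqrt n\,(y_n-m_n)\to0$. \qed

\subsection{Proof of Theorem~\ref{th:variant}}\label{app:variant}

\noindent\textbf{Changing variables.} Let $B_n=H^{-1}\Sb_n$, which tends to $I_d$. Multiplying the recursion for $\tth_n$ by $B_n/\gamma_{n+1}$ gives
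\[
\gamma_{n+1}^{-1}B_nx_{n+1}=(\gamma_{n+1}^{-1}B_n-I_d)x_n+\rho_n'+\varepsilon_{n+1}' .
\]
Here $\rho_n'=x_n-H^{-1}\nabla G(\tth_n)=O(\|x_n\|^2)$, and $\varepsilon_{n+1}'=B_n\varepsilon_{n+1}$ still satisfies \eqref{eq:noise}. Repeat Appendix~\ref{app:main} with $\rho',\varepsilon'$ in place of $\rho,\varepsilon$, and with the matrices $c_n=\tau_n(\gamma_n^{-1}B_{n-1}-I_d)=O(n^{\gamma-1})$. Identity \eqref{eq:z} is unchanged. Since $\Sb_n-\Sb_{n-1}=(U_n-\Sb_{n-1})/(n+1)$, we now have
\[
e_n=\frac{\tau_n}{\gamma_n}(B_n-B_{n-1})+O(n^{\gamma-2})=O\big(n^{\gamma-2}(1+\|U_n\|)\big).
\]
So in \eqref{eq:final} the term containing $p$ is replaced by $n^{\gamma-3/2}\|U_n\|\,\|x_n\|$. It suffices to show that this term is summable.

\medskip\noindent\textbf{The event $\Omega_n$ holds for large $n$.} Let $a_n=\|y_n\|/(\sqrt{\gamma_n}\ln^2n)$. Since $\gamma_n/\gamma_{n+1}\le1+1/n$, for large $n$,
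\[
a_{n+1}\le\lambda_na_n+\frac{\tau_{n+1}v_{n+1}}{\ln^2(n+1)} .
\]
By \eqref{eq:crude} and Lemma~\ref{lem:seq}, $a_n\to0$, which proves the claim.

\medskip\noindent\textbf{Summability.} Fix $\nu\in(1/q,1/2)$. By \eqref{eq:noise} and the last part of Lemma~\ref{lem:RS}, $\sum n^{-\nu q}\|\varepsilon_n\|^q<\infty$, so $\|\varepsilon_n\|=o(n^\nu)$. By \eqref{eq:x} and \eqref{eq:rho}, $\|x_n\|\le\|x_{n-1}\|+\gamma_n\|\varepsilon_n\|$ for large $n$. Hence
\[
n^{\gamma-3/2}\|x_n\|=O(t_n),\qquad\text{where }\ t_n=n^{(\gamma-3)/2}v_{n-1}+n^{\nu-3/2}.
\]
Each $t_n$ is $\F_{n-1}$-measurable, and $\sum t_n<\infty$ by \eqref{eq:crude}. By \eqref{eq:U} and the last part of Lemma~\ref{lem:RS}, $\sum t_n\|U_n\|\mathbf 1_{\Omega_n}<\infty$. The previous step removes the indicator. \qed

\subsection{Proof of Theorem~\ref{th:sna}}\label{app:sna}

Take $\gamma_n=\tau_n=1/(n+c_\theta)$, $\Sb_n=\Hb_n$ and $\tth_n=\theta_n$. The proofs of consistency and of \eqref{eq:x}--\eqref{eq:noise} apply as they stand. Without (A3), \eqref{eq:noise} holds with $q=2$ by (A1b). Lemma~\ref{lem:key}, with $\ell=1$, gives the first rate for $q=2$ and $s_n=(\ln n)^{1+\delta/2}$. It gives the second for $q>2$ and $s_n=(\ln n)^{q/2}$.

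For the limit law, $z_n=x_n-m_n$ satisfies $z_{n+1}=(1-\tau_{n+1})z_n+\tau_{n+1}\rho_n$. The second rate and the bound $\|\rho_n\|=O(n^{-p}\|x_n\|+\|x_n\|^2)$ give $\sum\|\rho_n\|/\sqrt n<\infty$. So $\sqrt n\,z_n\to0$ by Lemma~\ref{lem:seq}. The first step of Appendix~\ref{app:main}, with $\tau=1$, concludes. \qed

\subsection{Three classical lemmas}\label{app:tools}

\begin{lem}[Robbins and Siegmund \cite{RS}]\label{lem:RS}
Let $(V_n)$ be finite, nonnegative and adapted, with $\E_nV_{n+1}<\infty$. For almost every outcome the following holds. If there are numbers $b_n,r_n\ge0$ with $\sum b_n<\infty$ and
\[
\E_nV_{n+1}\le V_n+b_n(1+V_n)-r_n\qquad\text{for large }n,
\]
then $V_n$ has a finite limit and $\sum r_n<\infty$. In particular, if $(Y_n)$ is nonnegative and adapted with $\sum\E_{n-1}Y_n<\infty$ a.s., then $\sum Y_n<\infty$ a.s.
\end{lem}

In \cite{RS}, the sequences $b_n,r_n$ are adapted, the inequality holds for all $n$, and the conclusion holds a.s.\ on $\{\sum b_n<\infty\}$. To get the form above, put $D_n=\E_nV_{n+1}-V_n$ and apply that statement to $b_n^*=D_n^+/(1+V_n)$ and $r_n^*=D_n^-$. Any $b_n,r_n$ as in the lemma satisfy $b_n^*\le b_n$ and $r_n\le r_n^*+b_n(1+V_n)$ for large $n$. The last part is the case $V_n=\sum_{k\le n}Y_k$.

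\begin{lem}\label{lem:seq}
Let $a_n,b_n\ge0$ and $\kappa>0$. If $\sum b_n<\infty$ and $a_{n+1}\le(1-\kappa/n)a_n+o(1/n)+b_n$ for large $n$, then $a_n\to0$.
\end{lem}

\begin{proof}
Given $\delta>0$, the numbers $a_n'=(a_n-\delta)^+$ satisfy $a_{n+1}'\le(1-\kappa/n)a_n'+b_n$ for large $n$. By Lemma~\ref{lem:RS}, $a_n'$ converges and $\sum a_n'/n<\infty$. So $a_n'\to0$.
\end{proof}

\begin{lem}[Martingale central limit theorem]\label{lem:clt}
For $1\le k\le n$, let $\zeta_{n,k}$ be an $\F_k$-measurable random vector with $\E_{k-1}\zeta_{n,k}=0$. Suppose that, in probability, $\sum_k\E_{k-1}[\zeta_{n,k}\zeta_{n,k}^T]$ tends to a deterministic matrix $Q$, and $\sum_k\E_{k-1}\|\zeta_{n,k}\|^q\to0$ for some $q>2$. Then $\sum_k\zeta_{n,k}$ converges in law to $\mathcal N(0,Q)$.
\end{lem}

This is \cite[Corollary 3.1]{HH} under Lyapunov's condition, applied to each linear form. The square integrability assumed there is obtained by multiplying $\zeta_{n,k}$ by the indicator of $\{\E_{k-1}\|\zeta_{n,k}\|^q\le1\}$. With probability tending to one, this leaves row $n$ unchanged.

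\section{The examples announced in Remark~\ref{rem:hyp}}\label{app:examples}

Take $d=1$, $X$ uniform on $\{-1,1\}$, $g(x,h)=G(h)-xh$, $\gamma_n=n^{-3/4}$ and $\tau_n=1/(n+1)$. Consider two cases, both with $\theta=0$ and $H=1$.
\begin{enumerate}
\item[(a)] Let $\Sb_n=1$ and $G'(h)=h-\varphi(h)$, where $\varphi$ is $C^1$, $|\varphi'|\le1/2$, and $\varphi(h)=|h|^{6/5}$ near $0$. Of the assumptions of Theorems~\ref{th:main} and~\ref{th:variant}, only (A2c) fails. Here $\rho_n=|x_n|^{6/5}$ for large $n$.
\item[(b)] Let $G(h)=h^2/2$ and $\Sb_n^{-1}=1-(n+2)^{-1/10}\operatorname{sign}(\tth_n)$. Then (A1) and (A2) hold, and $|\Sb_n-H|^2=O(n^{-1/5})$ with $1/5>(1-\gamma)/2$. Here $\rho_n=(n+2)^{-1/10}|x_n|$.
\end{enumerate}
In both cases (A3) holds for every $q$. We show that the event $\{y_n^2=O(\ln n/n)\}$ has probability zero.

Identity \eqref{eq:z} and the bounds on $m_n$, $c_nx_n$ and $e_nx_n$ in Appendix~\ref{app:main} use neither (A2c) nor \eqref{eq:rateS}. On the event in question we thus have $z_n=O(\sqrt{\ln n/n})$ and $\sum\sqrt n\,|e_nx_n|<\infty$. Multiplying \eqref{eq:z} by $n+2$ and summing gives $\sum_{k\le n}\rho_k=O(\sqrt{n\ln n})$. As $\rho_n\ge0$ for large $n$, summing over dyadic blocks gives $\sum n^{-21/40}\rho_n<\infty$. In both cases $|x_n|=O(n^{-1/2}+n^{1/10}\rho_n)$, so that
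\[
\sum_n\frac{v_n}n=\sum_nn^{-5/8}|x_n|<\infty .
\]
On the other hand, in \eqref{eq:w} we have $|w_n|=(1+O(\gamma_n))v_n$ and $\varepsilon_{n+1}=A_nX_{n+1}$ with $A_n\to1$. The cosine is even and $1$-Lipschitz, so for large $n$,
\[
\E_n\cos v_{n+1}=\cos(w_n)\cos\big(\sqrt{\gamma_{n+1}}A_n\big)
=\Big(1-\frac{\gamma_n}2\Big)\cos w_n+o(\gamma_n)\le\cos v_n+K\gamma_nv_n-\frac{\gamma_n}3 .
\]
Hence $V_n=n^{-1/4}(1+\cos v_n)$ satisfies $\E_nV_{n+1}\le V_n+Kv_n/n-1/(3n)$ for large $n$. By Lemma~\ref{lem:RS}, $\sum1/n<\infty$ almost surely on the event, which therefore has probability zero. \qed

\end{document}
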